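\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\w}{{\bm w}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\conn}{\leftrightarrow}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{The Bethe bound for ferromagnetic Potts models:\\
susceptibility, critical points and sharp zero-free regions\\
for multivariate Tutte polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that, for every real $q>2$, the $q$-state Potts ferromagnet has no
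long-range order on any sequence of finite graphs of maximum degree $\Delta$
when the coupling is below the first-order transition point $w_c(q,\Delta)$
of the random $\Delta$-regular graph. This follows from an explicit bound on
the susceptibility, valid for all finite graphs and all nonnegative edge
weights in the corresponding range. In particular, the Bethe and mean-field
transition temperatures are upper bounds for the critical temperature on
$\Z^d$. We deduce that $w_c(q,\Delta)$ is exactly the point at which the
complex zeros of the Tutte polynomials of vertex-transitive graphs of degree
$\Delta$ reach the positive real axis. The same holds for arbitrary graphs
after deletion of an arbitrarily small fraction of the vertices. The proof
compares the Potts model with an integer-valued height function whose weight
is positive-definite.
\end{abstract}

\noindent
{\bf Mathematics Subject Classification (MSC) codes:}
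82B20 (Primary); 05C31, 30C15, 60K35, 82B26 (Secondary).

\section{Introduction}

The multivariate Tutte polynomial, or Potts-model partition function, of a
graph\footnote{Graphs are finite and loopless unless we say otherwise.
Multiple edges are permitted.} $G=(V,E)$ with edge weights $\w=\{w_e\}$ is
\begin{equation}\label{def.Z}
 Z_G(q,\w)\;=\;\sum_{A\subseteq E}q^{k(A)}\prod_{e\in A}w_e\;,
\end{equation}
where $k(A)$ counts the components of $(V,A)$. We write $Z_G(q,w)$ when all
weights equal $w$. Jackson, Procacci and Sokal \cite{JPS}, extending work of
Sokal \cite{Sokal}, bounded the zeros of $Z_G(\cdot,\w)$ for arbitrary
complex weights. For equal ferromagnetic weights their result gives:

\begin{theorem}[{\cite[Theorem 1.3]{JPS}}]\label{thm.JPS}
If $G$ is a simple graph of maximum degree at most $\Delta$ and $w>0$, then
every zero of $Z_G(\cdot,w)$ satisfies
$|q|<6.91\,\Delta\, w\,(1+w)^{(\Delta-1)/2}$.
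\end{theorem}

In the Yang--Lee theory \cite{YL}, phase transitions occur where zeros
approach the positive real axis. Theorem~\ref{thm.JPS} therefore limits how
early a Potts ferromagnet of given degree can order, and its sharpness was
tested in \cite[Section~7]{JPS} against known transitions. Our aim is to find
the exact limit.

There is a natural candidate. For $q>2$ and $\Delta\ge3$, the model on a
random $\Delta$-regular graph has a first-order transition at the point
predicted by the Bethe approximation \cite{GSVY,HJP,BBC}, namely
\begin{equation}\label{def.wc}
 w_c(q,\Delta)\;=\;\frac{q-2}{(q-1)^{1-2/\Delta}-1}\,-\,1\;.
\end{equation}
For $w\ge0$ we have
\begin{equation}\label{eq.wc}
 w<w_c(q,\Delta)\quad\Longleftrightarrow\quad
 \left(\frac{1+w}{1+w/(q-1)}\right)^{\Delta/2}<\;q-1\;.
\end{equation}
In the Ising case $q=2$, Fisher \cite{Fisher} proved that no lattice orders
before its Bethe approximation does. His argument controls the linear
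instability of the disordered state. For $q>2$ the Bethe transition takes
place while the disordered state is still linearly stable, so a different
argument is needed.

For $q>0$ and $w_e\ge0$, let $\PP=\PP_{G,q,\w}$ be the random-cluster
measure, which gives $A\subseteq E$ a probability proportional to its term in
\eqref{def.Z}. Let $C_x$ be the vertex set of the component of $x$ in
$(V,A)$, and write $x\conn y$ if $y\in C_x$. For integer $q$, the quantity
$\PP(x\conn y)$ is the normalized spin-spin correlation, and $\EE|C_x|$ is the
susceptibility at $x$. Our main result is the following inequality.

\begin{theorem}\label{thm.main}
Let $G=(V,E)$ be a graph with nonnegative edge weights $\w$, let $q>2$ be
real, and put
\begin{equation}\label{def.psi}
 \psi_x\;=\;\prod_{e\ni x}\left(\frac{1+w_e}{1+w_e/(q-1)}\right)^{1/2}.
\end{equation}
If $\psi_x<q-1$ for all $x\in V$, then for every $f\colon V\to\R$,
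\begin{equation}\label{eq.main}
 \sum_{x,y\in V}f_x\,f_y\,\PP(x\conn y)\;\le\;
 \sum_{x\in V}\frac{(q-2)\,\psi_x}{q-1-\psi_x}\;f_x^2\;.
\end{equation}
\end{theorem}

Suppose that $G$ has maximum degree at most $\Delta$ and that all weights
equal $w<w_c(q,\Delta)$. Taking $f\equiv1$ gives
\begin{equation}\label{eq.avg}
 \frac1{|V|}\sum_{x\in V}\EE|C_x|\;\le\;
 L(q,w,\Delta):=\frac{(q-2)\,\psi}{q-1-\psi}\;,\qquad
 \psi=\left(\frac{1+w}{1+w/(q-1)}\right)^{\Delta/2}.
\end{equation}
In particular the largest component has expected size at most $\sqrt{L|V|}$,
so there is no long-range order. No assumption on girth, expansion or the
size of $q$ and $\Delta$ is involved. As $q\downarrow2$ we have
$L\to[1-\Delta w/(2+2w)]^{-1}$, and we recover Fisher's threshold
$w=2/(\Delta-2)$.

For lattices we obtain the following consequence. Here $\beta_c$ is the
threshold for an infinite cluster in the infinite-volume free random-cluster
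measure. For integer $q$ it is the usual inverse critical temperature of the
Potts model.

\begin{corollary}\label{cor.Zd}
Let $q>2$, and give each pair of distinct points $x,y\in\Z^d$ the weight
$e^{\beta J(x-y)}-1$, where $J\ge0$ is even and
$0<|J|:=\sum_{x\ne0}J(x)<\infty$. Then
\begin{equation}\label{eq.MF}
 \beta_c\,|J|\;\ge\;2\,\frac{q-1}{q-2}\,\log(q-1)\;.
\end{equation}
For unit nearest-neighbor couplings and $d\ge2$ we have the stronger bound
$e^{\beta_c}-1\ge w_c(q,2d)$.
\end{corollary}

The right-hand side of \eqref{eq.MF} is the mean-field transition point
\cite{BGJ}. It was known to describe the nearest-neighbor model
asymptotically as $d\to\infty$ \cite{KS,BC}. As far as we know, neither it nor
the Bethe value was known to be a bound in every dimension.

We now return to the zeros. Given $q_0,w_0,\delta>0$, let
$\mathcal R(q_0,w_0,\delta)$ be the set of complex $(q,\w)$ such that
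$|q/t-1|\le\delta$ for some real $t\ge q_0$, and each $w_e$ lies within
distance $\delta$ of $[0,w_0]$. Let $\mathcal T_\Delta$ be the class of all
subgraphs of finite vertex-transitive graphs of degree at most $\Delta$. For
instance, $\mathcal T_{2d}$ contains every finite subgraph of $\Z^d$.

\begin{theorem}\label{thm.zeros}
Fix $\Delta\ge3$, $q_0>2$ and $0<w_0<w_c(q_0,\Delta)$.
\begin{itemize}
\item[(a)] There is $\delta>0$ such that $Z_G\ne0$ on
$\mathcal R(q_0,w_0,\delta)$ for all $G\in\mathcal T_\Delta$.
\item[(b)] For every $\epsilon>0$ there is $\delta>0$ such that every graph
$G=(V,E)$ of maximum degree at most $\Delta$ has a set $X$ of at most
$\epsilon|V|$ vertices for which $Z_{G-X}\ne0$ on
$\mathcal R(q_0,w_0,\delta)$.
\end{itemize}
\end{theorem}

The threshold in these results cannot be improved, for any $q$ or $\Delta$:

\begin{theorem}\label{thm.sharp}
Fix $\Delta\ge3$ and $q>2$, put $w_c=w_c(q,\Delta)$, and let $G_n=(V_n,E_n)$
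be $\Delta$-regular graphs whose girths tend to infinity.
\begin{itemize}
\item[(a)] If $w>w_c$, then $|V_n|^{-1}\sum_x\EE|C_x|\to\infty$. Moreover,
there is $\epsilon>0$ such that, for any sets $X_n$ of at most
$\epsilon|V_n|$ vertices, the zeros of the polynomials
$Z_{G_n-X_n}(q,\cdot)$ come arbitrarily close to $[0,w]$.
\item[(b)] Every point of $[w_c,\infty)$ is a limit of zeros of polynomials
$Z_H(q,\cdot)$, where $H$ ranges over the spanning subgraphs of the $G_n$.
\item[(c)] The point $q$ is a limit of zeros of the polynomials
$Z_{G_n}(\cdot,w_c)$.
\end{itemize}
\end{theorem}

The graphs $G_n$ can be chosen vertex-transitive, because the free product of
$\Delta$ groups of order two is residually finite. Hence, for every $q>2$ and
$\Delta\ge3$,
\begin{equation}\label{eq.exact}
 \overline{\{w\in\mathbb C\colon Z_G(q,w)=0\text{ for some }
 G\in\mathcal T_\Delta\}}\;\cap\;[0,\infty)\;=\;[w_c(q,\Delta),\infty)\;.
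\end{equation}
Part (c) and the endpoint in part (b) can also be deduced from the limiting
free energy computed by Bencs, Borb\'enyi and Csikv\'ari \cite{BBC}. We give a
direct proof, which borrows their ``rank~2'' approximation.

For integer $q\ge3$ and arbitrary graphs of maximum degree $\Delta$, Coulson
{\em et al.}\ \cite{CDKPR} found a zero-free neighborhood of
$0\le w\le(\log q-1)/\Delta$. Cluster expansions reach
$\log(1+w)=(1-\xi)\log(1+w_c)$ when $\Delta$ is large in terms of $\xi>0$ and
$q$ is sufficiently large \cite{BCHPT,CDKPR}. Above $w_c$, approximating $Z_G$
is \#BIS-hard \cite{GSVY}. We have not been able to decide whether
$X=\varnothing$ always works in Theorem~\ref{thm.zeros}(b); the obstacle is
explained at the end of Section~\ref{sec.final}.

The argument has four steps:
\begin{itemize}
\item[1.] Identify a class of modified cluster weights that can only increase
connection probabilities.
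\item[2.] Show that one such modification describes the signs of a random
height function $h\colon V\to\Z$. The height function lies in a confining
potential exactly when $\psi_x<q-1$. This is the key step.
\item[3.] Bound the correlations of these signs, using the fact that the
weight of $h$ has a nonnegative Fourier transform.
\item[4.] Convert a bound on the susceptibility into a zero-free region.
\end{itemize}
These steps occupy Sections~\ref{sec.weights}--\ref{sec.zeros}. In
Section~\ref{sec.final} we deduce the results stated above, and in
Section~\ref{sec.examples} we compare them with known transition points.

\section{Modified cluster weights}\label{sec.weights}

We write $w^A=\prod_{e\in A}w_e$, and $c(A)=|A|-|V|+k(A)$ for the cyclomatic
number of $A$. Adding an edge to $A$ increases $c(A)$ by $0$ or $1$. For
$S\subseteq V$, let $E(S)$ be the set of edges with both ends in $S$. Edges in
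$A$ are called open, and the others closed.

We use three standard facts about the random-cluster measure with $q\ge1$
\cite[Chapters 2 and 3]{Grimmett}.
\begin{itemize}
\item[(F1)] Increasing functions of $A$ are positively correlated (the FKG
inequality). The conditional probability that $e$ is open, given the states
of any set of other edges, is increasing in those states and is at most
$w_e/(1+w_e)$.
\item[(F2)] The measure is stochastically increasing in each $w_e$ and
decreasing in $q$. In particular, it decreases when edges are deleted.
\item[(F3)] Condition on the states of all edges meeting $K\subseteq V$. If
all edges between $K$ and $V\setminus K$ are closed, then the remaining edges
have the law $\PP_{G-K,q,\w}$.
\end{itemize}

Call a function $U\colon2^E\to[1,\infty)$ {\em admissible} if it is
increasing, $U(\varnothing)=1$, and $U(A\cup A')=U(A)U(A')$ whenever no vertex
is incident with both $A$ and $A'$. For example, $r^{c(A)}$ is admissible for
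$r\ge1$. Products and finite pointwise limits of admissible functions are
admissible. If $C$ is a component of $(V,A)$, then $U(C)$ denotes the value of
$U$ on the edge set of $C$. For $0\le t\le1$ define
\begin{equation}
 U^{[t]}(A)\;=\;\prod_{C}\bigl(1-t+t\,U(C)\bigr)\;,
\end{equation}
where the product runs over the components of $(V,A)$.

\begin{lemma}\label{lem.adm}
Let $U$ be admissible.
\begin{itemize}
\item[(a)] For $0\le t\le1$, the function $U^{[t]}$ is admissible.
\item[(b)] If $B$ is a random subset of $E$ that contains different edges
independently, then $A\mapsto\EE\,U(A\cap B)$ is admissible.
\end{itemize}
\end{lemma}

\begin{proof}
In (a), only monotonicity needs checking. Adding an edge inside a component
$C$ does not decrease $U(C)$. If the new edge joins two components with values
$u_1,u_2\ge1$, then the merged component has value at least $u_1u_2$, and
\[
 (1-t+tu_1u_2)-(1-t+tu_1)(1-t+tu_2)\;=\;t(1-t)(u_1-1)(u_2-1)\;\ge\;0\;.
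\]
In (b), monotonicity is clear, and multiplicativity follows from independence.
\end{proof}

\begin{proposition}\label{prop.compare}
Let $q>2$ and let $U$ be admissible. Choose $A\subseteq E$ with probability
proportional to $w^A\prod_C(q-2+2U(C))$. Then, independently for each
component $C$, give all its vertices the value $\sigma=+1$, $-1$ or $0$, with
probabilities proportional to $U(C)$, $U(C)$ and $q-2$. Writing
$\mathbf P,\mathbf E$ for the resulting law and expectation, we have
\begin{equation}\label{eq.compare}
 \mathbf E[\sigma_x\sigma_y]\;\ge\;\frac2q\,\PP_{G,q,\w}(x\conn y)
 \qquad\text{and}\qquad
 \mathbf P(\sigma_x=0)\;\le\;\frac{q-2}q
\end{equation}
for all $x,y\in V$.
\end{proposition}

\begin{proof}
Since $U\ge1$, each component receives a nonzero value with probability at
least $2/q$. This gives the second inequality. Given $A$, different components
have independent values of mean zero, so
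$\mathbf E[\sigma_x\sigma_y]\ge(2/q)\,\mathbf P(x\conn y)$. The law of $A$
has density proportional to $U^{[2/q]}$ with respect to $\PP_{G,q,\w}$. This
density is increasing by Lemma~\ref{lem.adm}(a), so (F1) gives
$\mathbf P(x\conn y)\ge\PP_{G,q,\w}(x\conn y)$.
\end{proof}

\section{Height-function representation}\label{sec.height}

Throughout this section we assume the hypotheses of Theorem~\ref{thm.main},
and that all $w_e>0$. Put
\begin{equation}\label{def.a}
 r=q-1\;,\qquad a_e=\frac{1+w_e}{1+w_e/r}\;,\qquad
 \lambda_x=\frac{\psi_x}{r}=\frac1r\prod_{e\ni x}a_e^{1/2}\;.
\end{equation}
Thus $1<a_e<r$ and $0<\lambda_x<1$. For $S\subseteq V$ abbreviate
$Z'(S)=Z_{(S,E(S))}(q-2,\w)$, with $Z'(\varnothing)=1$. For
$h\colon V\to\Z$ define
\begin{equation}\label{def.W}
 D(h)\;=\;\prod_{e=xy\in E}a_e^{-|h_x-h_y|/2}\;
 \prod_{j\in\Z}Z'\bigl(h^{-1}(j)\bigr)\;,
 \qquad
 W(h)\;=\;D(h)\prod_{x\in V}\lambda_x^{|h_x|}\;.
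\end{equation}
So $D$ describes a solid-on-solid model with a $(q-2)$-state Potts model on
each level set. Since $D$ is positive and bounded, $W$ is summable.

\begin{proposition}\label{prop.height}
Choose $h$ with probability proportional to $W(h)$. There is an admissible
function $U$ such that $(\sgn h_x)_{x\in V}$ has the law of
$(\sigma_x)_{x\in V}$ in Proposition~\ref{prop.compare}.
\end{proposition}

\begin{proof}
For integers $i,j$ we have $|i-j|=|i|+|j|-2m(i,j)$, where
$m(i,j)=\min(|i|,|j|)$ if $ij>0$ and $m(i,j)=0$ otherwise. By \eqref{def.a},
\[
 W(h)\;=\;\prod_{x\in V}r^{-|h_x|}\prod_{e=xy\in E}a_e^{m(h_x,h_y)}
 \prod_{j\in\Z}Z'\bigl(h^{-1}(j)\bigr)\;.
\]
Hence the total weight of those $h$ that are positive on $S$, negative on $T$
and zero elsewhere is
\begin{equation}\label{eq.ST}
 Q(S)\;Q(T)\;Z'\bigl(V\setminus(S\cup T)\bigr)\;,
\end{equation}
where $Q(\varnothing)=1$ and
\[
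 Q(S)\;=\sum_{h\colon S\to\{1,2,\ldots\}}\;\prod_{x\in S}r^{-h_x}
 \prod_{e=xy\in E(S)}a_e^{\min(h_x,h_y)}\;
 \prod_{j\ge1}Z'\bigl(h^{-1}(j)\bigr)\;.
\]
These sums are finite because $W$ is summable. Fixing $S'=\{x\colon h_x\ge2\}$
and lowering all heights by one gives the recursion
\begin{equation}\label{eq.rec}
 Q(S)\;=\;t(S)\sum_{S'\subseteq S}Z'(S\setminus S')\,Q(S')\;,
 \qquad t(S):=r^{-|S|}\prod_{e\in E(S)}a_e\;.
\end{equation}
Note that $t(S)\le\prod_{x\in S}\lambda_x<1$ for $S\ne\varnothing$.

We claim that there is an admissible $U$ such that
\begin{equation}\label{eq.QU}
 Q(S)\;=\sum_{A\subseteq E(S)}w^A\,U(A)\qquad\text{for all }S\subseteq V\;.
\end{equation}
Let $B$ contain each edge $e$ independently with probability $b_e=a_e/r$.
Define $U_0\equiv1$ and
\[
 U_{n+1}(A)\;=\;\EE\Bigl[r^{c(A\cap B)}\;U_n^{[1/r]}(A\cap B)\Bigr]\;.
\]
Each $U_n$ is admissible by Lemma~\ref{lem.adm}. Put
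$Q_n(S)=\sum_{A\subseteq E(S)}w^AU_n(A)$. The definition of $a_e$ is
equivalent to
\begin{equation}\label{eq.ab}
 1+w_e(1-b_e)\;=\;a_e\;.
\end{equation}
In $Q_{n+1}(S)$, fix the value $F$ of $A\cap B$ and sum over $A$. Using
\eqref{eq.ab}, we get
\[
 Q_{n+1}(S)\;=\sum_{F\subseteq E(S)}r^{c(F)}\,U_n^{[1/r]}(F)\,
 \prod_{e\in F}\frac{w_ea_e}{r}\prod_{e\in E(S)\setminus F}a_e\;.
\]
Now $c(F)-|F|+|S|$ is the number of components of $(S,F)$. Therefore
\begin{equation}\label{eq.recn}
 Q_{n+1}(S)\;=\;t(S)\sum_{F\subseteq E(S)}w^F\prod_C\bigl(r-1+U_n(C)\bigr)
 \;=\;t(S)\sum_{S'\subseteq S}Z'(S\setminus S')\,Q_n(S')\;.
\end{equation}
Here $C$ runs over the components of $(S,F)$. For the last equality we
expanded the product, let $S'$ be the union of the components that contribute
$U_n(C)$, and used $r-1=q-2$.

We now show that $Q_n(S)\to Q(S)$, by induction on $|S|$. This is trivial for
$S=\varnothing$. For nonempty $S$, subtracting \eqref{eq.rec} from
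\eqref{eq.recn} gives
\[
 Q_{n+1}(S)-Q(S)\;=\;t(S)\,[Q_n(S)-Q(S)]+o(1)\;,
\]
and $t(S)<1$. In particular $U_n(A)\le Q_n(V)/w^A$ is bounded in $n$. Any
subsequential limit $U$ of the $U_n$ is admissible and satisfies
\eqref{eq.QU}.

Finally, substitute \eqref{eq.QU} into \eqref{eq.ST}. The result is a sum over
the edge sets $A$ having no edge between distinct classes $S$, $T$ and
$V\setminus(S\cup T)$. The summand is $w^A$, times $U(C)$ for each component
in $S\cup T$, times $q-2$ for each other component. This is exactly the weight
of the event $\{\sigma=1\}=S$, $\{\sigma=-1\}=T$ in
Proposition~\ref{prop.compare}.
\end{proof}

\noindent{\bf Remark.} By induction $U_n(A)=1$ whenever $A$ is a forest, and
so the same is true of $U$. The comparison with the height function thus
changes nothing on trees. This is the reason that it produces the Bethe
threshold exactly.

\section{A bound on sign correlations via positive-definiteness}
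\label{sec.fourier}

Call $D\colon\Z^V\to\R$ {\em positive-definite} if
$D(h)=\int e^{ih\cdot\theta}\,d\nu(\theta)$ for a finite positive measure
$\nu$ on $(\R/2\pi\Z)^V$. This property is preserved by products and by
nonnegative linear combinations. For $0<\lambda<1$ we have
\begin{equation}\label{eq.poisson}
 p_\lambda(\theta):=\sum_{n\in\Z}\lambda^{|n|}e^{in\theta}
 \;=\;\frac{1-\lambda^2}{1-2\lambda\cos\theta+\lambda^2}\;>\;0\;.
\end{equation}

\begin{lemma}\label{lem.pd}
The function $D$ in \eqref{def.W} is positive-definite.
\end{lemma}

\begin{proof}
Each factor $a_e^{-|h_x-h_y|/2}$ is positive-definite by \eqref{eq.poisson}
and Fourier inversion. So is
$\mathbf 1[h_x=h_y]=\int_0^{2\pi}e^{i(h_x-h_y)\theta}\,d\theta/2\pi$. It
remains to note that $q>2$ and
\[
 \prod_{j\in\Z}Z'\bigl(h^{-1}(j)\bigr)\;=\;
 \sum_{A\subseteq E}(q-2)^{k(A)}\,w^A\prod_{xy\in A}\mathbf 1[h_x=h_y]\;.
 \qedhere
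\]
\end{proof}

The principle that a positive-definite weight reduces fluctuations is familiar
from sine-Gordon and discrete Gaussian models; see Fr\"ohlich and Park
\cite{FP}. We need a version adapted to signs and to the potential $|h_x|$.

\begin{proposition}\label{prop.fourier}
Let $D\colon\Z^V\to(0,\infty)$ be positive-definite, and let $0<\lambda_x<1$
for all $x$. Choose $h$ with probability proportional to
$D(h)\prod_x\lambda_x^{|h_x|}$, and put $\sigma_x=\sgn h_x$. Then for every
$f\colon V\to\R$,
\begin{equation}\label{eq.fourier}
 \sum_{x,y}f_xf_y\,\mathbf E[\sigma_x\sigma_y]\;\le\;
 \sum_x\frac{2\lambda_x}{1-\lambda_x}\;\mathbf P(\sigma_x=0)\,f_x^2\;.
\end{equation}
\end{proposition}

\begin{proof}
Let $\nu$ represent $D$, and let $\langle\,\cdot\,\rangle$ denote expectation
in the probability measure proportional to
$\prod_xp_{\lambda_x}(\theta_x)\,d\nu(\theta)$. For $\tau\in\Z^V$ we have
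\[
 \sum_hD(h)\prod_x\lambda_x^{|h_x-\tau_x|}\;=\;
 \int e^{i\tau\cdot\theta}\prod_xp_{\lambda_x}(\theta_x)\,d\nu(\theta)\;.
\]
Dividing by the same identity at $\tau=0$ yields
\begin{equation}\label{eq.dual}
 \langle e^{i\tau\cdot\theta}\rangle\;=\;
 \mathbf E\prod_x\lambda_x^{|h_x-\tau_x|-|h_x|}\;.
\end{equation}

Put $s_x=(\lambda_x^{-1}-\lambda_x)/2$. For every integer $n$,
\[
 \lambda_x^{|n-1|-|n|}-\lambda_x^{|n+1|-|n|}\;=\;2s_x\sgn n\;.
\]
So \eqref{eq.dual} gives
\begin{equation}\label{eq.offdiag}
 \frac{\langle\sin\theta_x\sin\theta_y\rangle}{s_xs_y}
 +\mathbf E[\sigma_x\sigma_y]\;=\;0\qquad(x\ne y)\;.
\end{equation}

For the diagonal terms, fix $x$ and write $\lambda=\lambda_x$, $s=s_x$ and
$P_j=\mathbf P(|h_x|=j)$. By \eqref{eq.dual}, $4\langle\sin^2\theta_x\rangle$
is the expectation of
\[
 2-\lambda^{|h_x-2|-|h_x|}-\lambda^{|h_x+2|-|h_x|}\;=\;
 \begin{cases}
  2(1-\lambda^2)&\text{if }h_x=0\,,\\
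  1-\lambda^2&\text{if }|h_x|=1\,,\\
  -4s^2&\text{if }|h_x|\ge2\,.
 \end{cases}
\]
Since $4s^2=(1-\lambda^2)^2/\lambda^2$, it follows that
\[
 \frac{\langle\sin^2\theta_x\rangle}{s^2}+\mathbf E[\sigma_x^2]
 \;=\;\frac{2\lambda^2P_0+P_1}{1-\lambda^2}\;.
\]
Furthermore, $\mathbf P(h_x=n)$ is proportional to
$\lambda^{|n|}\int e^{in\theta_x}\prod_{y\ne x}p_{\lambda_y}(\theta_y)\,d\nu$,
and the integral has its largest modulus at $n=0$. Hence
$P_1\le2\lambda P_0$, and
\begin{equation}\label{eq.diag}
 \frac{\langle\sin^2\theta_x\rangle}{s^2}+\mathbf E[\sigma_x^2]
 \;\le\;\frac{2\lambda}{1-\lambda}\,P_0\;.
\end{equation}

Multiply \eqref{eq.offdiag} by $f_xf_y$ and \eqref{eq.diag} by $f_x^2$, and
sum. This proves \eqref{eq.fourier} with the extra term
$\langle(\sum_xf_x\sin\theta_x/s_x)^2\rangle\ge0$ on the left-hand side.
\end{proof}

\section{Sufficient condition for the nonvanishing of $Z_G(q,\w)$}
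\label{sec.zeros}

We first pass from a bound on the mean cluster size to an exponential tail.
The tool is an inequality of Hutchcroft \cite[Proposition~3.1]{Hutchcroft},
which builds on work of Duminil-Copin, Raoufi and Tassion \cite{DRT}. It holds
for any monotonic measure on the edge sets of any graph, and in particular for
$\PP_{G,q,w}$ with $q\ge1$. It states that for every vertex $x$, every
$n\ge1$ and every $t>0$,
\begin{equation}\label{eq.hutch}
 \sum_{e\in E}\Cov\bigl(\mathbf 1[|C_x|\ge n],\mathbf 1[e\in A]\bigr)\;\ge\;
 \frac{1-e^{-t}-\EE[1-e^{-t|C_x|/n}]}{2\max_y\EE[1-e^{-t|C_y|/n}]}\;
 \PP(|C_x|\ge n)\;.
\end{equation}

\begin{lemma}\label{lem.tail}
Let $q\ge1$ and $0<w_0<w_1$, and suppose that $\EE_{G,q,w_1}|C_x|\le L$ for
all $x$. Then, for all $x$ and $n$,
\[
 \PP_{G,q,w_0}(|C_x|\ge n)\;\le\;(w_0/w_1)^{(n-L)/(2L)}\;.
\]
\end{lemma}

\begin{proof}
We may assume $n>L$. By (F2), the hypothesis holds at every $w\le w_1$. The
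left-hand side of \eqref{eq.hutch} equals $w\,\partial_w\PP(|C_x|\ge n)$.
Letting $t\downarrow0$ gives
$w\,\partial_w\log\PP(|C_x|\ge n)\ge(n-L)/(2L)$. Integrate from $w_0$ to
$w_1$.
\end{proof}

The next proposition uses a disagreement coupling in the spirit of \cite{BM}.
Related results on $\Z^d$, deriving analyticity from mixing properties, are due
to Ott \cite{Ott} and to D'Alimonte and Gassmann \cite{DG}.

\begin{proposition}\label{prop.zerofree}
For all $\gamma,M,w_0>0$ and $\Delta\ge1$ there is $\delta>0$ with the
following property. If $G$ has maximum degree at most $\Delta$, $q_0\ge1$, and
$\EE_{G,q_0,w_0}\,e^{\gamma|C_x|}\le M$ for all $x$, then $Z_G\ne0$ on
$\mathcal R(q_0,w_0,\delta)$.
\end{proposition}

\begin{proof}
Choose $\epsilon\in(0,1)$ with $(1-\epsilon)^{-\Delta}\le e^{\gamma/8}$, and
then an integer $N\ge1$ with $2Me^{-\gamma N/4}\le\epsilon/2$. Next choose
$0<\eta\le\min(w_0,1/2)$ so small that $(1+\eta)^{\Delta+1}\le e^{\gamma/8}$
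and
\begin{equation}\label{eq.eta}
 2e^{\gamma N/4}\bigl[\Delta N\eta+(1+\eta)^{(\Delta+1)N}-1\bigr]
 \;\le\;\epsilon/2\;.
\end{equation}
Put $\delta=\eta^2$.

Let $(q,\w)\in\mathcal R(q_0,w_0,\delta)$, and take $t\ge q_0$ with
$|q/t-1|\le\delta$. Let $u_e$ be the point of $[0,w_0]$ nearest to $w_e$, put
$v_e=\max(u_e,\eta)$, and call $e$ {\em light} if $u_e<\eta$. Set $\zeta=t/q$
and $z_e=w_e/v_e$. Then $|\zeta-1|\le\eta$ and $|z_e|\le1+\eta$, and
$|z_e-1|\le\eta$ unless $e$ is light.

For $B\subseteq E$, let $\PP_B$ be the random-cluster measure on $(V,B)$ with
parameters $(t,\bm v)$, and define
\[
 \Phi(A)=\zeta^{|V|-k(A)}\prod_{e\in A}z_e\;,\qquad
 R(B)=\EE_B\,\Phi=\zeta^{|V|}\,\frac{Z_{(V,B)}(q,\w)}{Z_{(V,B)}(t,\bm v)}\;.
\]
The function $\Phi$ is multiplicative over vertex-disjoint edge sets, and
$R(\varnothing)=1$. We prove by induction on $|B|$ that $R(B)\ne0$ and
\begin{equation}\label{eq.induct}
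 \left|\frac{R(B)}{R(B-e)}-1\right|\;\le\;\epsilon
 \qquad\text{for all }e\in B\;.
\end{equation}
For nonempty $B$ it suffices to prove \eqref{eq.induct}.

Fix $e=xy\in B$. We couple $A\sim\PP_B$ with
$A'\sim\PP_{B-e}=\PP_B(\,\cdot\mid e\text{ closed})$. Start with $K=\{x,y\}$
and reveal the state of $e$ in $A$. As long as some unrevealed edge of $B$
meets $K$, reveal it in both configurations according to their conditional
laws, using a common uniform random variable. If it is open in $A$, add its
ends to $K$. By (F1), each revealed edge that is open in $A'$ is open in $A$.

When the process stops, $K$ is $C_x\cup C_y$ in the configuration $A$, and all
edges leaving $K$ are closed in both configurations. Let $A_K,A'_K$ be the
sets of revealed open edges, and let $B_K$ be the set of edges of $B$ not
meeting $K$. By (F3), both configurations have conditional law $\PP_{B_K}$ on
$B_K$. Thus
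\[
 R(B)-R(B-e)\;=\;\EE\bigl[(\Phi(A_K)-\Phi(A'_K))\,R(B_K)\bigr]\;.
\]
The set $B_K$ arises from $B-e$ by deleting at most $\Delta|K|$ edges, so the
induction hypothesis gives $|R(B_K)/R(B-e)|\le e^{\gamma|K|/8}$. The
left-hand side of \eqref{eq.induct} is therefore at most
\begin{equation}\label{eq.error}
 \EE\bigl[\,|\Phi(A_K)-\Phi(A'_K)|\;e^{\gamma|K|/8}\bigr]\;.
\end{equation}

Both values of $\Phi$ have modulus at most
$(1+\eta)^{(\Delta+1)|K|}\le e^{\gamma|K|/8}$. By (F2) and the
Cauchy--Schwarz inequality, $\EE\,e^{\gamma|K|/2}\le M$. So the event $|K|>N$
contributes at most $2Me^{-\gamma N/4}\le\epsilon/2$ to \eqref{eq.error}.

If $|K|\le N$, then at most $\Delta N$ edges are revealed. By (F1), the
probability that one of the first $\Delta N$ revealed edges is both light and
open in $A$ is at most $\Delta N\eta$. If $|K|\le N$ and there is no such
edge, then both values of $\Phi$ lie within $(1+\eta)^{(\Delta+1)N}-1$ of
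$1$. By \eqref{eq.eta}, the event $|K|\le N$ also contributes at most
$\epsilon/2$. This completes the induction, and $R(E)\ne0$ is the assertion.
\end{proof}

\section{Proof of Theorems \ref{thm.main}, \ref{thm.zeros} and
\ref{thm.sharp} and Corollary \ref{cor.Zd}}\label{sec.final}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
We may delete the edges of weight zero. We may also assume $f\ge0$, since
replacing $f$ by $|f|$ does not decrease the left-hand side of
\eqref{eq.main}. Let $h$ be as in Proposition~\ref{prop.height} and put
$\sigma=\sgn h$. Then \eqref{eq.compare} holds, and so does
\eqref{eq.fourier} by Lemma~\ref{lem.pd}. Together they give
\[
 \frac2q\sum_{x,y}f_xf_y\,\PP(x\conn y)\;\le\;
 \frac{q-2}q\sum_x\frac{2\lambda_x}{1-\lambda_x}\,f_x^2\;.
\]
As $\lambda_x=\psi_x/(q-1)$, this is \eqref{eq.main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.Zd}]
Let $\psi$ be the product \eqref{def.psi} over all edges at a point of $\Z^d$.
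Suppose that $\psi<q-1$, and put $L=(q-2)\psi/(q-1-\psi)$. By
Theorem~\ref{thm.main}, $\sum_{x\in\Lambda}\EE_\Lambda|C_x|\le L|\Lambda|$ for
every cube $\Lambda$. Fix a cube $\Lambda'\ni0$. As $\Lambda$ grows, all but
$o(|\Lambda|)$ of its points satisfy $x+\Lambda'\subseteq\Lambda$, so (F2)
gives $\EE_{\Lambda'}|C_0|\le L$. Letting $\Lambda'\uparrow\Z^d$, we find that
$\EE|C_0|\le L$ in the free measure. Hence $\beta\le\beta_c$.

The nearest-neighbor bound now follows from \eqref{eq.wc}. For \eqref{eq.MF},
note that $K\mapsto\log[1+(e^K-1)/(q-1)]$ is convex, and so is at least
$K/(q-1)$. Therefore $2\log\psi\le\beta|J|(q-2)/(q-1)$. Thus $\psi<q-1$
whenever $\beta|J|$ is less than the right-hand side of \eqref{eq.MF}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.zeros}]
Fix $w_1\in(w_0,w_c(q_0,\Delta))$ and put $L=L(q_0,w_1,\Delta)$. For (b), let
\[
 X\;=\;\{x\colon\EE_{G,q_0,w_1}|C_x|>L/\epsilon\}\;.
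\]
Then $|X|\le\epsilon|V|$ by \eqref{eq.avg}. By (F2), every vertex has expected
cluster size at most $L/\epsilon$ in $G-X$. Lemma~\ref{lem.tail} shows that
$G-X$ satisfies the hypothesis of Proposition~\ref{prop.zerofree}, with
$\gamma$ and $M$ independent of $G$. This proves (b).

If $G$ is vertex-transitive, then $\EE|C_x|$ does not depend on $x$, so the
choice $\epsilon=1$ gives $X=\varnothing$. This also covers the subgraphs of
$G$, because weights equal to zero are allowed in
$\mathcal R(q_0,w_0,\delta)$ and an isolated vertex contributes a factor
$q\ne0$.
\end{proof}

For Theorem~\ref{thm.sharp} we divide $Z_G$ by the value it would have for a
forest:
\[
 Y_G(q,\w)\;=\;\frac{Z_G(q,\w)}{q^{|V|}\prod_e(1+w_e/q)}
 \;=\;\sum_{A\subseteq E}q^{c(A)}\prod_{e\in A}\pi_e\prod_{e\notin A}(1-\pi_e)\;,
 \qquad\pi_e=\frac{w_e}{q+w_e}\;.
\]
For $q\ge1$ and nonnegative weights, the second expression shows that
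\begin{equation}\label{eq.Yedge}
 Y_G\;=\;(1+b\,\pi_e)\,Y_{G-e}\;,
\end{equation}
where $b\in[0,q-1]$ does not depend on $w_e$. In particular $Y_G\ge1$, and
$Y_G$ is increasing in each weight.

\begin{lemma}\label{lem.Y}
Let $q>2$, $\Delta\ge3$ and $w>0$. Let $G$ have $n$ vertices, maximum degree
at most $\Delta$ and girth at least $g$. The following hold, with positive
constants $\kappa_i$ depending only on $q,\Delta,w$.
\begin{itemize}
\item[(a)] If $w<w_c(q,\Delta)$, then $\log Y_G(q,w)\le\kappa_1n/g$.
\item[(b)] If $w>w_c(q,\Delta)$ and $G$ is $\Delta$-regular, then
$\log Y_G(q,w)\ge\kappa_2n$ and $\sum_x\EE|C_x|\ge\kappa_3\,gn$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $N(A)$ be the number of edges $e\in E$ whose ends are connected in
$A\setminus\{e\}$. The ends of such an edge lie in a component with at least
$g$ vertices, so
\begin{equation}\label{eq.N}
 c(A)\;\le\;N(A)\;\le\;\frac\Delta g\sum_x|C_x|\;.
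\end{equation}
Given all other edges, $e$ is open with probability $w/(1+w)$ if it is counted
by $N(A)$, and with probability $w/(q+w)$ otherwise. Since
$w\,\partial_w\log Z_G=\EE|A|$, we obtain
\begin{equation}\label{eq.dY}
 \partial_w\log Y_G\;=\;\Bigl(\frac1{1+w}-\frac1{q+w}\Bigr)\,\EE N(A)\;.
\end{equation}
Part (a) follows by integrating \eqref{eq.dY} from $0$ to $w$, using
\eqref{eq.N} and \eqref{eq.avg}.

For (b), put $r=q-1$. Color each component of $(V,A)$ red independently with
probability $1/q$, and let $S$ be the set of red vertices. The weight of a
compatible pair $(A,S)$ is $w^{|A|}$, times a factor $r$ for each component
outside $S$. The number of these components is
$|V\setminus S|-|A\setminus E(S)|+c(A\setminus E(S))$. Hence, for any function
$F$,
\begin{equation}\label{eq.rank2}
 Z_G\;\EE\bigl[r^{-c(A\setminus E(S))}F(S)\bigr]\;=\;
 \sum_{S\subseteq V}\mu(S)F(S)\;,
\end{equation}
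where $\mu(S)=(1+w)^{|E(S)|}\,r^{n-|S|}\,(1+w/r)^{|E(V\setminus S)|}$ is the
rank~2 weight of \cite{BBC}. Regularity gives
$|E(V\setminus S)|-|E(S)|=\Delta(n-2|S|)/2$. Therefore
\[
 \mu(V\setminus S)=\rho^{\,n-2|S|}\,\mu(S)\;,\qquad
 \rho:=\frac1r\Bigl(\frac{1+w}{1+w/r}\Bigr)^{\Delta/2}>1\;.
\]
Apply \eqref{eq.rank2} first with $F=1$ and then with $F=\rho^{n-2|S|}$:
\[
 Z_G\;\ge\;\sum_S\mu(S)\;=\;\sum_S\mu(S)\,\rho^{\,n-2|S|}
 \;\ge\;Z_G\;\EE\bigl[r^{-c(A)}\rho^{\,n-2|S|}\bigr]\;.
\]
Since $\EE|S|=n/q$, Jensen's inequality yields
\[
 \EE\,c(A)\;\ge\;\Bigl(1-\frac2q\Bigr)\frac{\log\rho}{\log r}\;n\;.
\]
The bound on $\sum_x\EE|C_x|$ now follows from \eqref{eq.N}. The bound on
$\log Y_G$ follows by integrating \eqref{eq.dY} from $w_c$ to $w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.sharp}]
We use the standard Yang--Lee argument, in the following form.
\begin{itemize}
\item[$(*)$] Let $f_n$ be analytic on a domain $\Omega$, with real parts
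uniformly bounded above. If $f_n\to0$ on a real interval in $\Omega$, then
$f_n\to0$ throughout $\Omega$.
\end{itemize}
This is Vitali's theorem applied to $e^{f_n}$. Below, $\Omega$ is a small
convex neighborhood of a real point or interval, assumed to be free of zeros.
The function $f_n$ is $|V_n|^{-1}\log Y_H$ for a subgraph $H$ of $G_n$, or an
average of such functions, with the branch that is real on the real axis. The
upper bound on the real parts is immediate from \eqref{def.Z}.

(a) The first assertion is contained in Lemma~\ref{lem.Y}(b). By
\eqref{eq.Yedge}, deleting $X_n$ lowers $\log Y$ by at most
$\Delta|X_n|\log q$. So, for small $\epsilon$, the functions
$f_n=|V_n|^{-1}\log Y_{G_n-X_n}(q,\cdot)$ are bounded away from zero at $w$.
They tend to zero on $(0,w_c)$ by Lemma~\ref{lem.Y}(a). By $(*)$, there is no
common zero-free neighborhood of $[0,w]$.

(b) Suppose that some disc centered at $w_*\ge w_c$ is free of the zeros in
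question. Shrink it so that it lies in the right half-plane, and choose real
points $w_-<w_*<w_+$ in it. Let $H$ retain each edge of $G_n$ independently
with probability $s$, and put
\[
 f_n(s,w)\;=\;|V_n|^{-1}\,\EE\log Y_H(q,w)\;.
\]
For positive $w$ this is nonnegative and increasing in $w$. Write
$\ell(b,w)=\log[1+bw/(q+w)]$. Changing the parameters of one edge at a time
and using \eqref{eq.Yedge}, we see that
\begin{equation}\label{eq.swap}
 s'\ell(b,w')\le s\,\ell(b,w)\ \text{ for all }b\in[0,q-1]
 \quad\Longrightarrow\quad f_n(s',w')\le f_n(s,w)\;.
\end{equation}
For $w,w'>0$, the ratio $\ell(b,w)/\ell(b,w')$ extends to a positive
continuous function of $b\in[0,q-1]$, which exceeds $1$ everywhere if $w>w'$.

Call $s$ {\em good} if $f_n(s,w_-)\to0$. Since $f_n(1,w_c/2)\to0$ by
Lemma~\ref{lem.Y}(a), it follows from \eqref{eq.swap} that some $s>0$ is good.
If $s$ is good, then $f_n(s,w)\to0$ for $0<w\le w_-$, and so $f_n(s,w_+)\to0$
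by $(*)$. By \eqref{eq.swap}, $\min(1,\kappa s)$ is then good, where
$\kappa=\inf_b\ell(b,w_+)/\ell(b,w_-)>1$. After finitely many steps we find
that $s=1$ is good. Hence $f_n(1,w_+)\to0$, contradicting
Lemma~\ref{lem.Y}(b).

(c) The function
$u\mapsto u-\frac\Delta2\log[(1+w_c)/(1+w_ce^{-u})]$ is strictly convex, and
it vanishes at $u=0$ and $u=\log(q-1)$. By \eqref{eq.wc}, we have
$w_c<w_c(q',\Delta)$ for $q'>q$, and $w_c>w_c(q',\Delta)$ for $2<q'<q$. By
Lemma~\ref{lem.Y}, the functions $|V_n|^{-1}\log Y_{G_n}(q',w_c)$ tend to zero
in the first case but not in the second. By $(*)$, no disc centered at $q$ is
free of zeros.
\end{proof}

\noindent{\bf Discussion.}
Theorem~\ref{thm.main} bounds the $\ell^2$ operator norm of the matrix
$\PP(x\conn y)$, whereas Lemma~\ref{lem.tail} needs a bound on its largest row
sum. The two coincide for vertex-transitive graphs. In general the operator
norm controls only the average row sum, and this is the sole reason for the
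set $X$ in Theorem~\ref{thm.zeros}(b). We conjecture that $\max_x\EE|C_x|$ is
bounded over all graphs of maximum degree $\Delta$ when $w<w_c(q,\Delta)$. By
Section~\ref{sec.zeros}, this would extend \eqref{eq.exact} to all such
graphs.

\section{Examples}\label{sec.examples}

We finish by comparing our bounds with some cases in which the transition
point, or the position of the zeros, is known.

\begin{example}
Let $G=K_n$ and $w=\beta/n$. Then
$\psi_x\to\exp[\beta(q-2)/(2q-2)]$ as $n\to\infty$. So Theorem~\ref{thm.main}
bounds the susceptibility whenever $\beta<2\frac{q-1}{q-2}\log(q-1)$. This is
the exact threshold for the appearance of a giant component \cite{BGJ}.
\end{example}

\begin{example}
For the square lattice, Corollary~\ref{cor.Zd} bounds the critical weight
below by $w_c(q,4)=\sqrt{q-1}$. The true value is $\sqrt q$ \cite{BDC}. For
the three-state model on the cubic lattice we get
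\[
 \beta_c\;\ge\;-\log(2^{2/3}-1)\;\approx\;0.532\;,
\]
while simulations give $\beta_c\approx0.551$ \cite{JV}.
\end{example}

\begin{example}
On $\Z^d$ with $d\ge2$ fixed and $q$ large, the transition is at
$w=q^{1/d}+O(1)$ \cite{LMMRS}, that is, at $q\sim w^d$.
Theorem~\ref{thm.JPS} applies once $q$ exceeds a constant times $w^{d+1/2}$;
this gap of order $w^{1/2}$ is noted in \cite[Section~7]{JPS}. Since
$w_c(q,2d)=q^{1/d}+O(1)$, Theorem~\ref{thm.zeros}(a) closes the gap near the
positive real $q$-axis, with the correct leading constant.
\end{example}

\begin{example}
Let $G$ consist of two vertices joined by $\Delta$ parallel edges. It is
vertex-transitive, and $Z_G(\cdot,w)$ vanishes at $q=1-(1+w)^\Delta$. For
large $w$ this root is much larger in modulus than the threshold
$q\sim w^{\Delta/2}$ given by \eqref{eq.wc}. So the neighborhood of
$[q_0,\infty)$ in Theorem~\ref{thm.zeros} cannot be replaced by the region
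$|q|\ge q_0$.
\end{example}

\begin{thebibliography}{99}

\bibitem{BDC} V. Beffara and H. Duminil-Copin, The self-dual point of the
two-dimensional random-cluster model is critical for $q\ge1$,
Probab. Theory Related Fields {\bf 153} (2012), 511--542.

\bibitem{BBC} F. Bencs, M. Borb\'enyi and P. Csikv\'ari, Random cluster model
on regular graphs, Comm. Math. Phys. {\bf 399} (2023), 203--248.

\bibitem{BM} J. van den Berg and C. Maes, Disagreement percolation in the
study of Markov fields, Ann. Probab. {\bf 22} (1994), 749--763.

\bibitem{BC} M. Biskup and L. Chayes, Rigorous analysis of discontinuous phase
transitions via mean-field bounds, Comm. Math. Phys. {\bf 238} (2003), 53--93.

\bibitem{BGJ} B. Bollob\'as, G. Grimmett and S. Janson, The random-cluster
model on the complete graph, Probab. Theory Related Fields {\bf 104} (1996),
283--317.

\bibitem{BCHPT} C. Borgs, J. Chayes, T. Helmuth, W. Perkins and P. Tetali,
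Efficient sampling and counting algorithms for the Potts model on $\Z^d$ at
all temperatures, Proc. 52nd ACM Symposium on Theory of Computing (2020),
738--751.

\bibitem{CDKPR} M. Coulson, E. Davies, A. Kolla, V. Patel and G. Regts,
Statistical physics approaches to Unique Games, arXiv:1911.01504.

\bibitem{DG} L. D'Alimonte and L. Gassmann, Uniform analyticity of local
observables in FK-percolation and analyticity of the Ising spontaneous
magnetisation, arXiv:2604.18558.

\bibitem{DRT} H. Duminil-Copin, A. Raoufi and V. Tassion, Sharp phase
transition for the random-cluster and Potts models via decision trees,
Ann. of Math. {\bf 189} (2019), 75--99.

\bibitem{Fisher} M.E. Fisher, Critical temperatures of anisotropic Ising
lattices. II. General upper bounds, Phys. Rev. {\bf 162} (1967), 480--485.

\bibitem{FP} J. Fr\"ohlich and Y.M. Park, Correlation inequalities and the
thermodynamic limit for classical and quantum continuous systems,
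Comm. Math. Phys. {\bf 59} (1978), 235--266.

\bibitem{GSVY} A. Galanis, D. \v{S}tefankovi\v{c}, E. Vigoda and L. Yang,
Ferromagnetic Potts model: refined \#BIS-hardness and related results,
SIAM J. Comput. {\bf 45} (2016), 2004--2065.

\bibitem{Grimmett} G. Grimmett, {\em The Random-Cluster Model}, Springer,
Berlin, 2006.

\bibitem{HJP} T. Helmuth, M. Jenssen and W. Perkins, Finite-size scaling,
phase coexistence, and algorithms for the random cluster model on random
graphs, Ann. Inst. Henri Poincar\'e Probab. Stat. {\bf 59} (2023), 817--848.

\bibitem{Hutchcroft} T. Hutchcroft, New critical exponent inequalities for
percolation and the random cluster model, Probab. Math. Phys. {\bf 1} (2020),
147--165, arXiv:1901.10363.

\bibitem{JPS} B. Jackson, A. Procacci and A.D. Sokal, Complex zero-free
regions at large $|q|$ for multivariate Tutte polynomials (alias Potts-model
partition functions) with general complex edge weights,
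J. Combin. Theory Ser. B {\bf 103} (2013), 21--45, arXiv:0810.4703.

\bibitem{JV} W. Janke and R. Villanova, Three-dimensional 3-state Potts model
revisited with new techniques, Nucl. Phys. B {\bf 489} (1997), 679--696.

\bibitem{KS} H. Kesten and R.H. Schonmann, Behavior in large dimensions of the
Potts and Heisenberg models, Rev. Math. Phys. {\bf 1} (1989), 147--182.

\bibitem{LMMRS} L. Laanait, A. Messager, S. Miracle-Sol\'e, J. Ruiz and
S. Shlosman, Interfaces in the Potts model I: Pirogov--Sinai theory of the
Fortuin--Kasteleyn representation, Comm. Math. Phys. {\bf 140} (1991), 81--91.

\bibitem{Ott} S. Ott, Weak mixing and analyticity of the pressure in the Ising
model, Comm. Math. Phys. {\bf 377} (2020), 675--696.

\bibitem{Sokal} A.D. Sokal, Bounds on the complex zeros of (di)chromatic
polynomials and Potts-model partition functions, Combin. Probab. Comput.
{\bf 10} (2001), 41--77.

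\bibitem{YL} C.N. Yang and T.D. Lee, Statistical theory of equations of state
and phase transitions. I. Theory of condensation, Phys. Rev. {\bf 87} (1952),
404--409.

\end{thebibliography}

\end{document}
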